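\documentclass[11pt,reqno,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\di}{\mathfrak d}
\newcommand{\cs}{c_\sigma}
\newcommand{\sym}{\mathrm{sym}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Higher order fluctuation fields as polynomials\\ of the density field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ayala, Carinci and Redig \cite{ACR} on the
scaling limit of the $k$th-order fluctuation fields of independent walkers and of the
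symmetric exclusion and inclusion processes. Already on the lattice, the $k$th-order
field is an explicit polynomial of the density fluctuation field. Its convergence
therefore follows from the continuous mapping theorem, and the recursive martingale
problem follows from It\^o's formula in one variable. The proof also gives the joint
convergence of all orders and identifies the limits as Wick tensor powers of the
Ornstein--Uhlenbeck process. We make explicit the condition under which the martingale
problem has a unique solution, and show that it cannot be omitted.
\end{abstract}

\tableofcontents

\section{Introduction}

For a conservative particle system on $\Z^d$ in equilibrium at density $\rho$, the
central limit behaviour of the occupation numbers $\eta_x$ is described by the field
\[
\phi\longmapsto n^{-d/2}\sum_{x\in\Z^d}\phi(x/n)\,\big(\eta_x(n^2t)-\rho\big).
\]
For many symmetric dynamics it converges to a generalized Ornstein--Uhlenbeck process
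\cite[Chapter 11]{KL}. Quadratic analogues were studied for the exclusion process by
Assing \cite{As} and by Gon\c{c}alves and Jara \cite{GJ}. Ayala, Carinci and Redig
\cite{ACR} defined a field of every order $k$, for three self-dual systems, by replacing
$\eta_x-\rho$ with products of orthogonal polynomials of total degree $k$. Their main
theorem says that these fields converge to the solution of a martingale problem in which
the field of order $k-1$ gives the quadratic variation at order $k$. They also argue
heuristically that the limit is a $k$th power of the Ornstein--Uhlenbeck process.

The proof in \cite{ACR} assumes the case $k=1$ and applies the martingale method again at
every higher order. One has to close the drift by duality, compute the discrete gradient
of the field, make several replacements in the carr\'e-du-champ, and prove tightness and
uniform integrability. The Dynkin martingale of the nonlinear field is also the starting
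point of \cite{GJ} and of the recent work of Gu and Zhou \cite{GZ} on quadratic fields of
non-gradient exclusion. Chen and Sau \cite{CS} treat all orders, but with a different
centering, which leads to Gaussian limits.

Here we show that the particle dynamics need not be examined beyond $k=1$. The logarithm
of the generating function of the orthogonal polynomials is an affine function of the
occupation number. As a result the field of order $k$ is, configuration by configuration,
a polynomial of the density field. The coefficients of this polynomial are deterministic
and converge as $n\to\infty$, so a single application of the continuous mapping theorem
replaces all the steps listed above.

The ingredients are classical. The exponential form of the generating function goes back
to Meixner \cite{Me}. Infinite-dimensional polynomials of this type are studied as
polynomials of the underlying field by Lytvynov \cite{Ly}, and are related to
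self-duality in \cite{FJRW}. Deriving Hermite polynomial limits from the central limit
theorem for linear statistics is a standard idea in the theory of symmetric statistics;
see \cite{MS,DM,MT}. For $k=2$, the view of the limit as a product of two
Ornstein--Uhlenbeck fields, to which It\^o's formula applies, is present in \cite{GJ,GZ}.
Our contribution is to use the polynomial identity before the limit and on path space,
where it proves the theorem of \cite{ACR}.

Sections \ref{s:models} and \ref{s:fields} recall the models and the fields. Section
\ref{s:poly} defines the polynomial maps. Section \ref{s:main} contains the statement,
including a correction needed for uniqueness, and Section \ref{s:proof} the proof. The
Appendix gives the standard argument for $k=1$, so that no result of \cite{ACR} is used.
References to \cite{ACR} are to its arXiv version of April 2020.

\section{The models}\label{s:models}

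\subsection{The configuration process}

Let $\N=\{0,1,\dots\}$ and $d\ge1$. Fix $\sigma\in\{-1,0,1\}$ and $\alpha,\rho>0$; if
$\sigma=-1$, assume $\alpha\in\N$ and $\rho<\alpha$. Let $p$ be a finitely supported
probability on $\Z^d\setminus\{0\}$, invariant under permutations and sign changes of the
coordinates. Then $\sum_r r_ir_jp(r)=\chi\,\delta_{ij}$ for some $\chi>0$. The generator
is
\[
\cL F(\eta)=\sum_{x,r\in\Z^d}p(r)\,\eta_x(\alpha+\sigma\eta_{x+r})
\big(F(\eta-\delta_x+\delta_{x+r})-F(\eta)\big).
\]
It has a reversible product measure $\nu_\rho$ whose marginals have mean $\rho$ and
variance $\rho(1+\sigma\rho/\alpha)$.
\begin{description}
\item[Independent walkers, $\sigma=0$:] the marginals are Poisson.
\item[Exclusion, $\sigma=-1$:] they are binomial with $\alpha$ trials.
\item[Inclusion, $\sigma=1$:] they are negative binomial with shape $\alpha$.
\end{description}
As in \cite{ACR}, we take as given the stationary process $\eta(t)$ with generator $\cL$
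and law $\nu_\rho$. Its coordinates are c\`adl\`ag, particles jump one at a time, and
$F(\eta(t))-\int_0^t\cL F(\eta(s))\,ds$ is a martingale for every polynomial $F$ in
finitely many coordinates. By Doob's inequality with $F=\eta_x$, the expectation
$\E\sup_{s\le t}\eta_x(s)^2$ is bounded uniformly in $x$. Hence, for every $t$,
\begin{equation}\label{growth}
\sum_{x}(1+|x|)^{-d-1}\sup_{s\le t}\eta_x(s)\quad\text{is square integrable.}
\end{equation}
In particular the configurations almost surely grow at most polynomially in $x$,
uniformly on bounded time intervals.

\subsection{The orthogonal polynomials}

Put
\[
c_0=1/\rho,\quad e_0(z)=e^z,\qquad\text{and}\qquad
\cs=\alpha/\rho,\quad e_\sigma(z)=(1-\sigma z)^{-\sigma\alpha}
\quad\text{for }\sigma=\pm1 .
\]
The Charlier ($\sigma=0$), Krawtchouk ($\sigma=-1$) and Meixner ($\sigma=1$) polynomials
$\di(m,\cdot)$ are defined by
\begin{equation}\label{G}
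G(z,\ell):=\sum_{m\ge0}\di(m,\ell)\,z^m
=e_\sigma(z)\left(\frac{1-(\cs+\sigma)z}{1-\sigma z}\right)^{\ell}.
\end{equation}
They are orthogonal under $\nu_\rho$: the probability generating function of the marginal
gives $\int G(z,\eta_0)G(w,\eta_0)\,d\nu_\rho=e_\sigma((\cs+\sigma)zw)$, a function of
$zw$ alone. We have $\di(0,\ell)=1$ and $\di(1,\ell)=-\cs(\ell-\rho)$. We shall use the
constants
\begin{equation}\label{const}
v:=\int\di(1,\eta_0)^2d\nu_\rho=\rho\,\cs(\cs+\sigma),\qquad
\gamma:=\frac{\chi\alpha}2,\qquad
\kappa:=\cs^2\chi\rho(\alpha+\sigma\rho)=2\gamma v .
\end{equation}

\begin{remark}
These are the single-site duality polynomials multiplied by the reversible weight, also
denoted $\di$ in \cite{ACR}. We have corrected misprints there, in the sign in $e_0$ and
in the Krawtchouk parameter (hence in $c_{-1}$). As printed, those two families are not
orthogonal under $\nu_\rho$.
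\end{remark}

\section{Fluctuation fields}\label{s:fields}

Write $S$ for Schwartz space, $S'$ for its dual, and $\|\cdot\|$ for the norm of
$L^2(\R^d)$. For $f\in S(\R^{kd})$ let $f^\sym$ be the average of $f$ over the
permutations of its $k$ arguments. A distribution is \emph{symmetric} if it takes the
same value on $f$ and $f^\sym$. Polarization and the density of tensor products give the
following fact.
\begin{itemize}
\item[(P)] As $\phi$ ranges over a dense subset of $S(\R^d)$, the functions
$\phi^{\otimes k}$ span a dense subspace of the symmetric functions in $S(\R^{kd})$.
\end{itemize}

Let $\Omega_k$ be the set of configurations $\xi=\delta_{x_1}+\dots+\delta_{x_k}$, and
write $f^\sym(\xi/n)$ for $f^\sym(x_1/n,\dots,x_k/n)$. For $\eta$ of polynomial growth,
the \emph{field of order $k$} is the symmetric tempered distribution
\begin{equation}\label{field}
\X^{(n,k)}(f,\eta):=n^{-kd/2}\sum_{\xi\in\Omega_k}f^\sym(\xi/n)
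\prod_{x\in\Z^d}\di(\xi_x,\eta_x).
\end{equation}
For exclusion, the terms with some $\xi_x>\alpha$ vanish. Fields of order $0$ are equal
to $1$. We set $\X^{(n,k)}_t:=\X^{(n,k)}(\cdot,\eta(n^2t))$. The first of these is the
density field,
\[
\X^n_t(\phi):=\X^{(n,1)}_t(\phi)
=-\cs\,n^{-d/2}\sum_x\phi(x/n)\big(\eta_x(n^2t)-\rho\big).
\]

To describe its limit we recall a theorem of Holley and Stroock \cite{HS}; see also
\cite[Chapter 11]{KL}. Fix $T>0$. There is exactly one law on $C([0,T];S'(\R^d))$ under
which $\X_0$ is a white noise of variance $v$, meaning that each $\X_0(\phi)$ is centered
Gaussian with variance $v\|\phi\|^2$, and each
\begin{equation}\label{OU}
M_t(\phi):=\X_t(\phi)-\X_0(\phi)-\gamma\int_0^t\X_s(\Delta\phi)\,ds
\end{equation}
is a martingale with quadratic variation $\kappa\|\nabla\phi\|^2t$. We call $\X$ the
\emph{Ornstein--Uhlenbeck process}. It is centered Gaussian and, since $\kappa=2\gamma v$,
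stationary, with
\begin{equation}\label{cov}
\E\,\X_0(\psi)\X_t(\phi)=v\int\psi\,P_t\phi,\qquad P_t:=e^{t\gamma\Delta}.
\end{equation}
We use the symbols $\Delta$ and $P_t$ in every dimension.

\section{Polynomials of distributions}\label{s:poly}

\subsection{A Hilbert space of distributions}

Let $(h_j)_{j\in\N^d}$ be the orthonormal Hermite functions on $\R^d$. In any dimension,
Hermite expansions converge in $S$, and the norms
$|g|_\theta^2=\sum_j(1+|j|)^{2\theta}(\int gh_j)^2$, $\theta\ge0$, generate the topology
of $S$ \cite[Appendix to V.3]{RS}. In particular the norm
\[
N(\phi):=\max_{|\beta|\le2}\ \sup_{u\in\R^d}\,(1+|u|)^{d+1}|\partial^\beta\phi(u)|
\]
grows at most polynomially along $(h_j)$, and we can fix $\theta$ such that
\begin{equation}\label{theta}
\sum_j(1+|j|)^{-2\theta}N(h_j)^2<\infty .
\end{equation}
Let $\cH$ be the separable Hilbert space of those $U\in S'(\R^d)$ for which
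\[
\|U\|_\cH^2:=\sum_j(1+|j|)^{-2\theta}U(h_j)^2<\infty .
\]
Let $\lambda$ be Lebesgue measure and $\lambda_n:=n^{-d}\sum_x\delta_{x/n}$. We have
$\lambda_n(\phi)\to\lambda(\phi)$ and $|\lambda_n(\phi)|\le CN(\phi)$ uniformly in $n$.
By \eqref{theta} and dominated convergence,
\begin{equation}\label{riemann}
\lambda_n\to\lambda\quad\text{in }\cH .
\end{equation}

\subsection{Bell polynomials and Wick powers}

Let $f\in S(\R^{kd})$ and let $\mathbf m=(m_1,\dots,m_r)$ be positive integers with sum
$k$. Define $f_{\mathbf m}(u_1,\dots,u_r)$ by evaluating $f^\sym$ with each $u_i$ repeated
$m_i$ times. This is a restriction to a linear subspace, so $f\mapsto f_{\mathbf m}$ is
continuous from $S(\R^{kd})$ to $S(\R^{rd})$. For $\mathbf U=(U_1,\dots,U_k)$ in
$S'(\R^d)^k$ define a symmetric distribution by
\[
B_k(\mathbf U)(f):=\sum_{r=1}^k\frac1{r!}\sum_{m_1+\dots+m_r=k}
(U_{m_1}\otimes\dots\otimes U_{m_r})(f_{\mathbf m}),\qquad B_0:=1 .
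\]
If $f=\phi^{\otimes k}$, then $f_{\mathbf m}=\phi^{m_1}\otimes\dots\otimes\phi^{m_r}$.
Therefore, as formal power series in $z$,
\begin{equation}\label{bell}
\sum_{k\ge0}z^kB_k(U_1,\dots,U_k)(\phi^{\otimes k})
=\exp\Big(\sum_{m\ge1}z^mU_m(\phi^m)\Big).
\end{equation}

\begin{lemma}\label{l:lip}
For each $k\ge1$ there is a continuous seminorm $q$ on $S(\R^{kd})$ such that, for all
$\mathbf U,\mathbf V\in\cH^k$,
\[
|B_k(\mathbf U)(f)-B_k(\mathbf V)(f)|\le q(f)\,
\big(1+\|\mathbf U\|_{\cH^k}+\|\mathbf V\|_{\cH^k}\big)^{k-1}
\|\mathbf U-\mathbf V\|_{\cH^k}.
\]
\end{lemma}

\begin{proof}
Expand $g\in S(\R^{rd})$ in the functions $h_{j_1}\otimes\dots\otimes h_{j_r}$. The
Cauchy--Schwarz inequality gives
$|(U_1\otimes\dots\otimes U_r)(g)|\le|g|_{r\theta}\prod_i\|U_i\|_\cH$. Apply this with
$g=f_{\mathbf m}$, changing one tensor factor at a time.
\end{proof}

The $k$th \emph{Wick power} of $U\in S'(\R^d)$, divided by $k!$, is
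\[
W_k(U):=B_k\big(U,-\tfrac v2\lambda,0,\dots,0\big),\qquad W_1(U)=U.
\]
Define the Hermite polynomials by $\sum_kz^kH_k(y,a)=e^{zy-az^2/2}$, with $H_{-1}=0$.
Then \eqref{bell} gives
\begin{equation}\label{wick}
W_k(U)(\phi^{\otimes k})=H_k\big(U(\phi),v\|\phi\|^2\big).
\end{equation}

\section{Main result}\label{s:main}

\subsection{Motivation: the quadratic field}

Expanding \eqref{G} to second order gives
$\di(2,\ell)=\frac12\di(1,\ell)^2+(\frac{\cs}2+\sigma)\di(1,\ell)-\frac v2$. Hence
\[
\X^{(n,2)}_t(\phi^{\otimes2})=\tfrac12\X^n_t(\phi)^2-\tfrac v2\lambda_n(\phi^2)
+n^{-d/2}\big(\tfrac{\cs}2+\sigma\big)\X^n_t(\phi^2).
\]
The last term is the density field itself times a vanishing factor. It is therefore small
uniformly in time as soon as the density field is tight. The first two terms converge to
$W_2(\X_t)(\phi^{\otimes2})$. We shall see that the same happens at every order.

\subsection{Main theorem}

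\noindent{\bf Recursive martingale problem.} A solution up to order $k$ is a family
$(\Y^{(1)},\dots,\Y^{(k)})$ of continuous adapted processes on one filtered probability
space, where $\Y^{(j)}$ takes symmetric values in $S'(\R^{jd})$, with the following
properties. For $1\le j\le k$ and symmetric $f\in S(\R^{jd})$,
\begin{equation}\label{MP1}
M^{(j)}_t(f):=\Y^{(j)}_t(f)-\Y^{(j)}_0(f)
-\frac{\chi\alpha}2\int_0^t\Y^{(j)}_s(\Delta f)\,ds
\end{equation}
is a continuous square integrable martingale. For $\phi\in S(\R^d)$, with $\Y^{(0)}=1$,
\begin{equation}\label{MP2}
\big\langle M^{(j)}(\phi^{\otimes j})\big\rangle_t
=\cs^2\chi\rho(\alpha+\sigma\rho)\,\|\nabla\phi\|^2
\int_0^t\Y^{(j-1)}_s(\phi^{\otimes(j-1)})^2\,ds .
\end{equation}

\medskip
A solution \emph{starts from equilibrium} if $\Y^{(1)}_0$ is a white noise of variance $v$
and $\Y^{(j)}_0=W_j(\Y^{(1)}_0)$ for all $j$. By part (a) below, this is the limiting law
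of the fields under $\nu_\rho$. A solution is \emph{driven by one noise} if, for all $j$
and $\phi$,
\begin{equation}\label{MP3}
\big\langle M^{(j)}(\phi^{\otimes j}),M^{(1)}(\phi)\big\rangle_t
=\kappa\|\nabla\phi\|^2\int_0^t\Y^{(j-1)}_s(\phi^{\otimes(j-1)})\,ds .
\end{equation}

The $J_1$-topology of $D([0,T];S')$ is generated by the Skorokhod pseudometrics of the
seminorms $U\mapsto\sup_{f\in A}|U(f)|$, with $A\subset S$ bounded \cite{Mi}.

\begin{theorem}\label{main}
Let $\X$ be the Ornstein--Uhlenbeck process and set $\X^{(j)}_t:=W_j(\X_t)$. For each of
the three models and every $k\ge1$ the following hold.
\begin{enumerate}
\item[(a)] As $n\to\infty$, $\X^{(n,k)}$ converges in distribution to $\X^{(k)}$ in the
$J_1$-topology of $D([0,T];S'(\R^{kd}))$, jointly with the fields of lower order.
\item[(b)] The family $(\X^{(1)},\dots,\X^{(k)})$ solves the recursive martingale problem
\eqref{MP1}--\eqref{MP2}. It starts from equilibrium, is stationary, and is driven by one
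noise.
\item[(c)] Every solution that starts from equilibrium, and is either stationary or
driven by one noise, has the law of $(\X^{(1)},\dots,\X^{(k)})$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 5.1]{ACR}, with the limit identified and the meaning of uniqueness
made explicit. If the field of order $j$ is multiplied by $j!$, as is natural for labelled
particles, a factor $j^2$ appears in \eqref{MP2}.

\begin{remark}\label{r:unique}
The statement in \cite{ACR} lists only \eqref{MP1}--\eqref{MP2}. However, the formal SPDE
it is meant to express has the same white noise at all orders, which is \eqref{MP3}, and
the uniqueness argument there treats the initial field and the martingale as given. Some
such condition is necessary, even when the initial field is prescribed. Indeed, let
\[
\widetilde\X^{(2)}_t(f):=2\X^{(2)}_0(P_tf)-\X^{(2)}_t(f).
\]
This process has the same initial value as $\X^{(2)}$ and the opposite martingale, so
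$(\X,\widetilde\X^{(2)})$ satisfies \eqref{MP1}--\eqref{MP2}. Take $t>0$ and $\phi\ne0$.
By \eqref{wick}, $\X^{(2)}_t(\phi^{\otimes2})$ is bounded below by a constant, whereas
\[
\widetilde\X^{(2)}_t(\phi^{\otimes2})=\X_0(P_t\phi)^2-\tfrac12\X_t(\phi)^2+\text{constant}
\]
is not: the Gaussian pair $(\X_0(P_t\phi),\X_t(\phi))$ is nondegenerate, by \eqref{cov}
and $0<\|P_t\phi\|<\|\phi\|$. So the two solutions have different laws.
\end{remark}

\subsection{Strategy of the proof}

We write $\X^{(n,k)}$ as a polynomial of the density field (Section \ref{s:id}) and pass
to the limit in this identity (Section \ref{s:conv}). Parts (b) and (c) concern the limit
only and are proved in Sections \ref{s:mp} and \ref{s:uni}. Apart from \eqref{growth},
the particle dynamics enters only through the classical case $k=1$, which is proved in the
Appendix in the following form.

\begin{proposition}\label{p:base}
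The process $\X$ has continuous paths in $\cH$, and $\X^n$ converges to $\X$ in
distribution in $D([0,T];\cH)$.
\end{proposition}

\section{Proof of Theorem \ref{main}}\label{s:proof}

\subsection{An exact formula for the fields}\label{s:id}

By \eqref{G}, $\log G(z,\ell)$ is affine in $\ell$, and hence in $\di(1,\ell)$. Using
$\log e_\sigma(z)=\cs\rho\sum_{m\ge1}\sigma^{m-1}z^m/m$, with $0^0=1$, we find
\begin{equation}\label{log}
\log G(z,\ell)=\sum_{m\ge1}\big(a_m\,\di(1,\ell)+b_m\big)z^m,
\end{equation}
where
\[
a_m=\frac{(\cs+\sigma)^m-\sigma^m}{m\,\cs},\qquad
b_m=\frac{\rho(\cs+\sigma)}m\big(\sigma^{m-1}-(\cs+\sigma)^{m-1}\big).
\]
Only the values $a_1=1$, $b_1=0$ and $b_2=-v/2$ will matter.

\begin{proposition}\label{p:id}
Almost surely, for all $n$, $k$ and $t$,
\begin{equation}\label{id}
\X^{(n,k)}_t=B_k\big(U^n_{1,t},\dots,U^n_{k,t}\big),\qquad
U^n_{m,t}:=a_m\,n^{-(m-1)d/2}\,\X^n_t+b_m\,n^{-(m-2)d/2}\,\lambda_n .
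\end{equation}
\end{proposition}

\begin{proof}
Let $\eta=\eta(n^2t)$ and $\phi\in C_c^\infty(\R^d)$. By \eqref{field}, \eqref{G} and
\eqref{log},
\[
\sum_{k\ge0}z^k\X^{(n,k)}_t(\phi^{\otimes k})
=\prod_xG\big(zn^{-d/2}\phi(x/n),\eta_x\big)
=\exp\Big(\sum_{m\ge1}z^mU^n_{m,t}(\phi^m)\Big),
\]
where only finitely many factors differ from $1$. By \eqref{bell}, the two sides of
\eqref{id} agree on $\phi^{\otimes k}$. Both are symmetric tempered distributions, by
\eqref{growth}, so they are equal by (P).
\end{proof}

\subsection{Convergence}\label{s:conv}

By Proposition \ref{p:base}, the random variables $\sup_{t\le T}\|\X^n_t\|_\cH$ are tight.
Together with \eqref{riemann} and the values of $a_1,b_1,b_2$, this gives
\[
\sup_{t\le T}\big\|(U^n_{1,t},\dots,U^n_{k,t})
-(\X^n_t,-\tfrac v2\lambda,0,\dots,0)\big\|_{\cH^k}\longrightarrow0
\quad\text{in probability.}
\]
Hence $(U^n_1,\dots,U^n_k)$ converges in distribution to
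$(\X,-\frac v2\lambda,0,\dots,0)$ in the Polish space $D([0,T];\cH^k)$.

By Lemma \ref{l:lip}, each $B_j$ is Lipschitz on bounded sets for each of the seminorms of
$S'(\R^{jd})$. Applying $B_j$ at every time commutes with time changes. It therefore
defines, for $j\le k$, a continuous map from $D([0,T];\cH^k)$ to $D([0,T];S'(\R^{jd}))$.
Part (a) now follows from \eqref{id} and the continuous mapping theorem.

\subsection{The martingale problem}\label{s:mp}

The family $(W_j(\X_t))_{j\le k}$ is continuous and stationary because $\X$ is, and it
starts from equilibrium by definition. Fix $j\ge1$ and $\phi\in S(\R^d)$. The generating
function of the Hermite polynomials gives $\partial_yH_j=H_{j-1}$ and
$\partial_aH_j=-\frac12H_{j-2}$. Below, these polynomials are evaluated at
$(\X_t(\phi),v\|\phi\|^2)$.

Replace $\phi$ by $\phi+\varepsilon\Delta\phi$ in \eqref{wick} and differentiate at
$\varepsilon=0$. Since $\int\phi\Delta\phi=-\|\nabla\phi\|^2$, we get
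\[
\X^{(j)}_t\big(\Delta(\phi^{\otimes j})\big)
=H_{j-1}\,\X_t(\Delta\phi)+v\|\nabla\phi\|^2H_{j-2}.
\]
On the other hand, It\^o's formula for the real semimartingale $\X_t(\phi)$ gives
\[
d\X^{(j)}_t(\phi^{\otimes j})=H_{j-1}\,dM_t(\phi)
+\Big(\gamma H_{j-1}\,\X_t(\Delta\phi)+\tfrac\kappa2\|\nabla\phi\|^2H_{j-2}\Big)dt .
\]
As $\kappa=2\gamma v$, the drift is $\gamma\X^{(j)}_t(\Delta(\phi^{\otimes j}))$. Thus the
process \eqref{MP1} associated with $\X^{(j)}$ is
\begin{equation}\label{ito}
M^{(j)}_t(\phi^{\otimes j})=\int_0^t\X^{(j-1)}_s(\phi^{\otimes(j-1)})\,dM_s(\phi).
\end{equation}
The integrand is a polynomial of a stationary Gaussian process. So \eqref{ito} is a square
integrable martingale, and \eqref{MP2} and \eqref{MP3} follow.

It remains to consider a general symmetric $f$. The Gaussian vector $\X_t\in\cH$ has
moments of all orders, which do not depend on $t$. Lemma \ref{l:lip} with $\mathbf V=0$
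gives $\E\,\X^{(j)}_t(f)^2\le Cq(f)^2$. Hence $f\mapsto M^{(j)}_t(f)$ is continuous from
$S(\R^{jd})$ to $L^2$, and the martingale property extends to $f$ by (P). The paths of
$M^{(j)}(f)$ are continuous because those of $\X^{(j)}$ are. This proves (b).

\subsection{Uniqueness}\label{s:uni}

Let $(\Y^{(1)},\dots,\Y^{(k)})$ be a solution starting from equilibrium. By the theorem of
Holley and Stroock, $\Y^{(1)}$ has the law of $\X$. It suffices to show that the
continuous processes $Z^{(j)}:=\Y^{(j)}-W_j(\Y^{(1)})$ vanish. We know that $Z^{(1)}=0$
and $Z^{(j)}_0=0$.

If the family is stationary, then $Z^{(j)}_t(\phi^{\otimes j})=0$ almost surely for each
$t$ and $\phi$. Taking countable dense sets of $t$ and $\phi$, we conclude by (P).

If the family is driven by one noise, suppose inductively that $Z^{(j-1)}=0$, and put
\[
I_t:=\int_0^t\Y^{(j-1)}_s(\phi^{\otimes(j-1)})\,dM^{(1)}_s(\phi).
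\]
By \eqref{MP2} and \eqref{MP3}, the three brackets $\langle I\rangle$,
$\langle M^{(j)}(\phi^{\otimes j})\rangle$ and $\langle M^{(j)}(\phi^{\otimes j}),I\rangle$
coincide. Hence $M^{(j)}(\phi^{\otimes j})=I$. By \eqref{ito} and the induction
hypothesis, $I$ is also the martingale associated with $W_j(\Y^{(1)})$. So $Z=Z^{(j)}$
almost surely satisfies
\begin{equation}\label{heat}
Z_t(f)=\gamma\int_0^tZ_s(\Delta f)\,ds,\qquad t\le T,
\end{equation}
for all $f=\phi^{\otimes j}$ with $\phi$ in a countable dense set. For each path, the
family $(Z_s)_{s\le T}$ is equicontinuous on $S(\R^{jd})$ by the Banach--Steinhaus
theorem. Thus \eqref{heat} extends by (P) to all symmetric $f$. Since $s\mapsto P_sf$ is
differentiable in $S$ with derivative $\gamma\Delta P_sf$, the function
$s\mapsto Z_s(P_{t-s}f)$ has derivative zero. Therefore $Z_t(f)=Z_0(P_tf)=0$. This proves
(c) and completes the proof of Theorem \ref{main}.\qed

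\section{Appendix: the density field}

We prove Proposition \ref{p:base} by the usual method \cite[Chapter 11]{KL}. We need the
martingale central limit theorem in the following form \cite[Theorem 7.1.4]{EK}. Let $M^n$
be square integrable c\`adl\`ag martingales starting at $0$, whose jumps are bounded by
constants tending to $0$. Suppose that the brackets $\langle M^n\rangle$ are continuous
and that $\langle M^n\rangle_t\to at$ in probability for each $t$. Then $M^n$ converges in
distribution to a Brownian motion of variance $a$. A sequence of processes is called
\emph{$C$-tight} if it is tight and all its limit points have continuous paths.

\subsection{The Dynkin martingale}

By the symmetry of $p$, $\cL\eta_x=\alpha\sum_rp(r)(\eta_{x+r}-\eta_x)$. Dynkin's formula
for the density field and its square therefore gives
\begin{equation}\label{dynkin}
\X^n_t(\phi)=\X^n_0(\phi)+\int_0^t\X^n_s(A_n\phi)\,ds+M^n_t(\phi),\qquad
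\langle M^n(\phi)\rangle_t=\int_0^t\Gamma_n(\phi,\eta(n^2s))\,ds,
\end{equation}
where $M^n(\phi)$ is a square integrable martingale and
\begin{align*}
A_n\phi(u)&=\alpha n^2\sum_rp(r)\big(\phi(u+\tfrac rn)-\phi(u)\big),\\
\Gamma_n(\phi,\eta)&=\cs^2\,n^{2-d}\sum_{x,r}p(r)\,\eta_x(\alpha+\sigma\eta_{x+r})
\big(\phi(\tfrac{x+r}n)-\phi(\tfrac xn)\big)^2 .
\end{align*}
The jumps of $M^n(\phi)$ are at most $CN(\phi)n^{-1-d/2}$. These statements hold first
for $\phi\in C_c^\infty$. They extend to $\phi\in S$ by approximation at fixed $n$: by
\eqref{growth} the fields converge in $L^2$ uniformly in $t\le T$, and $\Gamma_n$
converges in $L^1(\nu_\rho)$.

Since $\nu_\rho$ is a product measure, $\E\,\X^n_t(\phi)^2=v\lambda_n(\phi^2)$. Taylor's
formula gives $A_n\phi\to\gamma\Delta\phi$ in $S$ and, uniformly in $n$ and $t$,
\begin{equation}\label{moments}
\E\,\X^n_t(\phi)^2+\E\,\X^n_t(A_n\phi)^2+\int\Gamma_n(\phi,\cdot)\,d\nu_\rho
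\le CN(\phi)^2 .
\end{equation}
The mean of $\Gamma_n(\phi,\cdot)$ tends to $\kappa\|\nabla\phi\|^2$. Its variance is
$O(n^{-d})$, because summands at distant sites are independent. By stationarity,
$\langle M^n(\phi)\rangle_t\to\kappa\|\nabla\phi\|^2t$ in $L^2$. Hence $M^n(\phi)$
converges to a Brownian motion of variance $\kappa\|\nabla\phi\|^2$.

\subsection{Tightness}

By \eqref{moments} and the Cauchy--Schwarz inequality, both $\X^n_0(\phi)$ and the
H\"older-$\frac12$ constant of the drift term in \eqref{dynkin} are bounded in $L^2$. So
$\X^n(\phi)$ is $C$-tight, and so is each projection
$\Pi_J\X^n:=\sum_{|j|\le J}\X^n(h_j)h_j$. Doob's inequality and \eqref{moments} give
$\E\sup_{t\le T}\X^n_t(\phi)^2\le C_TN(\phi)^2$. By \eqref{theta},
\[
\sup_n\E\sup_{t\le T}\|\X^n_t-\Pi_J\X^n_t\|_\cH^2
\le C_T\sum_{|j|>J}(1+|j|)^{-2\theta}N(h_j)^2\longrightarrow0\qquad(J\to\infty).
\]
Thus $\X^n$ has paths in $D([0,T];\cH)$ and is approximated in the supremum norm,
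uniformly in $n$, by $C$-tight sequences. Since $\cH$ is complete, $(\X^n)$ is $C$-tight
in $D([0,T];\cH)$.

\subsection{Identification of the limit}

Let $\X$ be a limit along a subsequence, and define $M(\phi)$ by \eqref{OU}. By the
Lindeberg central limit theorem, $\X_0$ is a white noise of variance $v$. By
\eqref{moments}, replacing $A_n\phi$ with $\gamma\Delta\phi$ in \eqref{dynkin} produces an
error whose supremum over $t\le T$ tends to $0$ in $L^2$. Hence $(\X^n,M^n(\phi))$
converges along the subsequence to $(\X,M(\phi))$. In particular $M(\phi)$ is a Brownian
motion with quadratic variation $\kappa\|\nabla\phi\|^2t$.

For bounded continuous $F$ and $s_1,\dots,s_l\le s\le t$ we have
\[
\E\big[\big(M^n_t(\phi)-M^n_s(\phi)\big)F(\X^n_{s_1},\dots,\X^n_{s_l})\big]=0 .
\]
This identity passes to the limit because the martingales are bounded in $L^2$. So
$M(\phi)$ is a martingale in the filtration of $\X$. By the theorem of Holley and Stroock,
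$\X$ is the Ornstein--Uhlenbeck process.\qed

\begin{thebibliography}{99}

\bibitem{As} S. Assing. A limit theorem for quadratic fluctuations in symmetric simple
exclusion. \emph{Stochastic Process. Appl.} 117 (2007), 766--790.

\bibitem{ACR} M. Ayala, G. Carinci and F. Redig. Higher order fluctuation fields and
orthogonal duality polynomials. \emph{Electron. J. Probab.} 26 (2021), no.~27, 1--35.
arXiv:2004.08412.

\bibitem{CS} J. P. Chen and F. Sau. Higher-order hydrodynamics and equilibrium
fluctuations of interacting particle systems. \emph{Markov Process. Related Fields} 27
(2021), 339--380.

\bibitem{DM} E. B. Dynkin and A. Mandelbaum. Symmetric statistics, Poisson point
processes, and multiple Wiener integrals. \emph{Ann. Statist.} 11 (1983), 739--745.

\bibitem{EK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and
Convergence}. Wiley, 1986.

\bibitem{FJRW} S. Floreani, S. Jansen, F. Redig and S. Wagner. Intertwining and duality
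for consistent Markov processes. \emph{Electron. J. Probab.} 29 (2024), no.~67, 1--34.

\bibitem{GJ} P. Gon\c{c}alves and M. Jara. Quadratic fluctuations of the symmetric simple
exclusion. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 16 (2019), 605--632.

\bibitem{GZ} C. Gu and B. Zhou. Quadratic fluctuations of speed-change Kawasaki dynamics.
Preprint, 2026. arXiv:2607.01629.

\bibitem{HS} R. A. Holley and D. W. Stroock. Generalized Ornstein--Uhlenbeck processes
and infinite particle branching Brownian motions. \emph{Publ. Res. Inst. Math. Sci.} 14
(1978), 741--788.

\bibitem{KL} C. Kipnis and C. Landim. \emph{Scaling Limits of Interacting Particle
Systems}. Springer, 1999.

\bibitem{Ly} E. Lytvynov. Polynomials of Meixner's type in infinite dimensions---Jacobi
fields and orthogonality measures. \emph{J. Funct. Anal.} 200 (2003), 118--149.

\bibitem{MT} A. Mandelbaum and M. S. Taqqu. Invariance principle for symmetric
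statistics. \emph{Ann. Statist.} 12 (1984), 483--496.

\bibitem{Me} J. Meixner. Orthogonale Polynomsysteme mit einer besonderen Gestalt der
erzeugenden Funktion. \emph{J. London Math. Soc.} 9 (1934), 6--13.

\bibitem{Mi} I. Mitoma. Tightness of probabilities on $C([0,1];\mathcal S')$ and
$D([0,1];\mathcal S')$. \emph{Ann. Probab.} 11 (1983), 989--999.

\bibitem{MS} T. F. M\'ori and G. J. Sz\'ekely. Asymptotic behaviour of symmetric
polynomial statistics. \emph{Ann. Probab.} 10 (1982), 124--131.

\bibitem{RS} M. Reed and B. Simon. \emph{Methods of Modern Mathematical Physics I:
Functional Analysis}. Revised edition, Academic Press, 1980.

\end{thebibliography}

\end{document}
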